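# A short proof of universal communication over channels with memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lomnitz and Feder's theorem says that one system with feedback and common randomness attains the arbitrary-finite-block capacity of every causal channel, and the iterated-finite-block capacity of every causal channel with fading memory. They asked for a more direct proof. We give a short, self-contained one. Each block code is wrapped in a random outer code that detects its own failures, and a bandit rule chooses among the codes using only the acknowledgement bits. The proof also shows that any unbounded number of feedback bits suffices. A bounded number does not.

## 1. The theorem and what is new

### Definitions

The definitions are those of [1]. The alphabets $\mathcal X,\mathcal Y$ are finite, $\log$ has base 2, $[M]=\{1,\dots,M\}$, and $z^+=\max(z,0)$.

A *causal channel* draws each output $Y_s$ from a conditional law given $(X_1^s,Y_1^{s-1})$. A *history* is a pair $(x_1^s,y_1^s)$ in which the output has positive probability given the input. The channel has *fading memory* if for every $h>0$ there are $L$ and causal conditional laws $P_s$ such that

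$$
\big\|\Pr(Y_s^{u}=\cdot\mid x_1^{u},y_1^{s-L-1})-P_s(\cdot\mid x_{s-L}^{u})\big\|_1\le h \tag{1}
$$

for all $s\le u$, all inputs and all possible past outputs.

A *code* of length $k$ and size $M$ is a pair of maps $f:[M]\to\mathcal X^k$ and $g:\mathcal Y^k\to[M]$. Its *block* $i$ consists of the times $(i-1)k+1,\dots,ik$.

One notation covers both error criteria of [1]. For $L\in\{0,1,\dots,\infty\}$, put $j=\max(1,i-L)$. Start the channel from a history ending just before block $j$, and use $f$ to send independent uniform messages in blocks $j,\dots,i$. Let $e_i(L)$ be the probability that $g$ errs in block $i$, maximized over the starting history. Thus $e_i(L)$ is the worst-case error after a warm-up of $L$ blocks. Consider the condition

$$
\text{for all large } b,\text{ some code of length }k\text{ and size }M\ge 2^{kR}\text{ has }\ \sum_{i=1}^b e_i(L)\le\alpha b. \tag{2}
$$

The code may depend on $b$. The *arbitrary-finite-block capacity* $C_{\rm AFB}$ is the supremum of the rates $R$ such that, for every $\alpha>0$, condition (2) holds for some $k$ with $L=0$. The *iterated-finite-block capacity* $C_{\rm IFB}$ is defined in the same way with $L=\infty$.

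A *system* for $N$ channel uses has feedback and common randomness, and does not know the channel. Its message is an infinite bit string. At the end, the receiver announces a rate $R_N$ and decodes the first $\lceil NR_N\rceil$ bits.

**Theorem 1** (Lomnitz and Feder [1]). *For every $\epsilon>0$ there is a sequence of systems such that, with probability at least $1-\epsilon$, decoding is correct and*

$$
R_N\ge\max\big(C_{\rm IFB}-\delta_N^{\rm IFB},\ C_{\rm AFB}-\delta_N^{\rm AFB}\big).
$$

*Here $\delta_N^{\rm AFB}\to0$ for every causal channel, and $\delta_N^{\rm IFB}\to0$ for every causal channel with fading memory. These sequences may depend on the channel. Any positive feedback rate suffices.*

### Previous work

The only earlier proof I know is the one in [1]. It rests on a separate coding theorem [2], which combines rateless codes, channel estimation and prediction of the input distribution. The authors write: "Let us hope that a more direct proof will be found in the future." Section 5 compares the two proofs.

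Related results treat narrower models: additive channels with an individual noise sequence [3, 4, 5], and individual state sequences with a fixed input distribution [6].

The ingredients used here are known. Concatenation and decision feedback are classical [7, 8]. Lemma 2 is a variant of the Exp3 analysis [9], using the logarithmic loss estimate and supermartingale argument found in Neu [10]. Bandit algorithms have been used to choose transmission rates from acknowledgements [11], input distributions for wiretap coding [12], and codebooks [13].

### What is new

The main contribution is a direct reduction of Theorem 1 to a bandit problem whose arms are the reference codes themselves. It gives a somewhat stronger statement.

Call $R\ge0$ *good* if, for every $\alpha>0$, condition (2) holds for some $k$ and some **finite** $L$. Let $C^*$ be the supremum of the good rates. Clearly $C^*\ge C_{\rm AFB}$.

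**Theorem 2.** *Let $T=T(N)\le\sqrt N$ be any positive integers tending to infinity. There are systems that feed back only $T$ bits in total and satisfy, for every causal channel and every message,*

$$
\Pr(\text{decoding error})\le 1/N\qquad\text{and}\qquad \mathbb E\,(C^*-R_N)^+\to0 .
$$

Sections 2–4 prove Theorems 1 and 2. The only outside facts used are Markov's inequality and the bound $\sum_{j\le\tau m}\binom mj\le2^{mH(\tau)}$ for $\tau\le\frac12$, where $H$ is binary entropy. Section 6, which is not needed for the proof, shows that the condition $T\to\infty$ cannot be dropped.

## 2. Two lemmas

**Lemma 1.** *If the channel has fading memory, then $C^*\ge C_{\rm IFB}$.*

*Proof.* Given $h>0$, take $L$ from (1). Since $h$ is arbitrary, it suffices to show that $e_i(L)\le e_i(\infty)+2h$ for every code and every $i$. For $i\le L+1$ we have $e_i(L)=e_i(\infty)$.

For $i>L+1$, let $s$ be the first time of block $i$. Fix the messages in blocks $i-L,\dots,i$. They determine $x_{s-L}^{ik}$. Start from any history ending just before block $i-L$, and average (1) over the remaining outputs up to time $s-L-1$. This shows that the law of the output in block $i$ is within $h$ of $P_s(\cdot\mid x_{s-L}^{ik})$, which does not depend on the history.

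So any two starting histories give error probabilities within $2h$ of each other. This remains true after averaging over the messages. Now $e_i(L)$ is the maximum of these error probabilities over the histories, and $e_i(\infty)$ is an average of them. ∎

**The selection rule.** There are $K$ arms and $T$ rounds. Put $\eta=1/\sqrt T$ and give each arm the weight $w_1(a)=1$. In round $t$:

- Draw an arm $A_t$ with probabilities $p_t(a)=w_t(a)/S_t$, where $S_t=\sum_a w_t(a)$.
- Observe a loss $\ell_t\in[0,1]$.
- Divide the weight of $A_t$ by $1+\eta\ell_t/p_t(A_t)$, and leave the other weights unchanged.

The law of the loss may depend on $A_t$ and on the whole past.

**Lemma 2.** *Suppose that an arm $a$ and constants $\lambda_t$ satisfy $\mathbb E[\ell_t\mid \text{past},A_t=a]\le\lambda_t$ for all $t$. Then*

$$
\mathbb E\Big(\sum_{t=1}^T(\ell_t-\lambda_t)\Big)^+\le2K\sqrt T .
$$

*Proof.* Arm $a$ is drawn with probability $p_t(a)$, so

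$$
\mathbb E\Big[\frac1{w_{t+1}(a)}\,\Big|\,\text{past}\Big]\le\frac{1+\eta\lambda_t}{w_t(a)}\le\frac{e^{\eta\lambda_t}}{w_t(a)} .
$$

Hence $Z=e^{-\eta\sum_t\lambda_t}/w_{T+1}(a)$ has $\mathbb EZ\le1$. Next, writing $p=p_t(A_t)$ and $x=\eta\ell_t$,

$$
\frac{S_{t+1}}{S_t}=1-\frac{px}{p+x}=1-x+\frac{x^2}{p+x}\le\exp\Big(-\eta\ell_t+\frac{\eta^2}{p}\Big).
$$

Multiply over $t$, use $S_1=K$ and $S_{T+1}\ge w_{T+1}(a)$, and take logarithms:

$$
\eta\sum_t(\ell_t-\lambda_t)\le\ln(KZ)+\sum_t\frac{\eta^2}{p_t(A_t)}\le KZ+\sum_t\frac{\eta^2}{p_t(A_t)} .
$$

The right side is nonnegative. Since $\mathbb E[1/p_t(A_t)]=K$, its expectation is at most $K+\eta^2TK=2K$. ∎

## 3. The system

Put

$$
n=\lfloor N/T\rfloor,\qquad K=\lfloor T^{1/4}\rfloor,\qquad c=\log(2|\mathcal Y|).
$$

Both $n$ and $K$ tend to infinity. Split the first $nT$ channel uses into $T$ *frames* of length $n$.

A *mode* is a triple $(f,g,\tau)$. Here $(f,g)$ is a code of any length $k$ and size $M\le2^{kc}$, and $\tau\in\{\frac12,\frac13,\dots\}$ is a tolerance. There are countably many modes. Fix an enumeration of them, independent of $N$, and use the first $K$ as arms. To each mode attach the integers

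$$
m=\Big\lfloor\frac{n-\sqrt n}{k}-1\Big\rfloor^+,\qquad
B=\Big\lfloor m\big((1-\tau)\log M-H(\tau)\big)-2\log N\Big\rfloor^+ .
$$

Then $B\le cn$. Blocks keep their positions from Section 1, counted from time 1. Every frame contains at least $m$ whole blocks, and the first $m$ of them avoid the frame's last $\lfloor\sqrt n\rfloor$ times.

In frame $t$ the terminals do the following.

1. Using fresh common randomness, they draw a mode $A_t$ by the selection rule. They then draw a codebook of $2^B$ independent uniform words in $[M]^m$, indexed by $B$-bit strings.
2. The next $B$ unacknowledged message bits select a word $U$. The transmitter sends $f(U_1),\dots,f(U_m)$ in the first $m$ whole blocks of the frame. At all unused times it sends a fixed letter.
3. The receiver applies $g$ to these blocks and obtains $V\in[M]^m$. If some codebook word is within Hamming distance $\tau m$ of $V$, it appends the index of the first such word to its output and feeds back ACK. Otherwise it feeds back NACK.
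4. Let $G_t=B$ after ACK and $G_t=0$ after NACK. Both terminals update the weights with the loss $\ell_t=1-G_t/(cn)$.

The announced rate is $R_N=\frac1N\sum_tG_t$.

## 4. Proofs of the theorems

### Proof of Theorem 2

Fix the channel and the message. Below, "the past" means everything generated in earlier frames.

**Reliability.** Condition on the past and on the mode in frame $t$. The word $V$ depends on the codebook only through $U$, so every other codebook word is uniform and independent of $V$. A Hamming ball of radius $\tau m$ contains at most $2^{mH(\tau)}M^{\tau m}$ words. If $B\ge1$, a wrong index is therefore accepted with probability at most

$$
2^B\,2^{mH(\tau)}M^{-(1-\tau)m}\le N^{-2}.
$$

If $B=0$, there is no wrong index. So with probability at least $1-T/N^2\ge1-1/N$, no wrong index is ever accepted. The output is then exactly the first $NR_N$ message bits.

**Choice of an arm.** Fix a good rate $R$ and a tolerance $\tau$. Take $k$ and a finite $L$ for which (2) holds with $\alpha=\tau^2$. For large $N$, let $(f,g)$ be the code that (2) supplies for $b=\lfloor N/k\rfloor$.

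Since $g$ takes at most $|\mathcal Y|^k$ values, $e_i(L)\ge1-|\mathcal Y|^k/M$ for every $i$. As $\tau^2<\frac12$, this forces $M\le2|\mathcal Y|^k\le2^{kc}$. In particular $R\le c$, and so $C^*\le c$.

Thus $a=(f,g,\tau)$ is a mode. It may vary with $N$, but only within a fixed finite set. Hence it is among the first $K$ modes for all large $N$. From now on $m$ and $B$ belong to this mode. We have $m\to\infty$, $mkT/N\to1$ and $T\le\sqrt N$, so

$$
c\ \ge\ BT/N\ \ge\ (1-\tau)R-H(\tau)-o(1). \tag{3}
$$

**This arm is usually acknowledged.** Let $I_t$ be the set of $m$ blocks that mode $a$ uses in frame $t$. Condition on the past and on $A_t=a$. The letters of $U$ are then independent and uniform.

Suppose $i\in I_t$ is not among the first $L$ blocks of $I_t$. The letters sent in blocks $i-L,\dots,i$ are independent of the channel history before block $i-L$. Conditioning on that history shows that $g$ errs in block $i$ with probability at most $e_i(L)$.

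The expected distance between $U$ and $V$ is therefore at most $L+\sum_{i\in I_t}e_i(L)$. A NACK requires this distance to exceed $\tau m$. By Markov's inequality,

$$
\Pr(\text{NACK}\mid\text{past},A_t=a)\le q_t:=\frac{L+\sum_{i\in I_t}e_i(L)}{\tau m}.
$$

The numbers $q_t$ are deterministic. The sets $I_t$ are disjoint subsets of $[b]$, so (2) gives

$$
\bar q:=\frac1T\sum_tq_t\le\frac{L}{\tau m}+\frac{\tau b}{mT}=\tau+o(1). \tag{4}
$$

**The system does nearly as well as this arm.** Put $\rho_N=(1-\bar q)BT/N$. By (3), (4) and $R\le c$,

$$
\rho_N\ge R-2c\tau-H(\tau)-o(1).
$$

Lemma 2 applies with $\lambda_t=1-(1-q_t)B/(cn)$. For this choice, $\sum_t(\ell_t-\lambda_t)=N(\rho_N-R_N)/(cn)$. Therefore

$$
\mathbb E(\rho_N-R_N)^+\le\frac{cn}{N}\cdot2K\sqrt T\le2c\,T^{-1/4}\to0 .
$$

It follows that

$$
\limsup_{N\to\infty}\mathbb E(C^*-R_N)^+\le C^*-R+2c\tau+H(\tau).
$$

The system does not depend on our choice of $R$ and $\tau$. Letting $R\to C^*$ and $\tau\to0$ completes the proof. ∎

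### Proof of Theorem 1

Take $T=\lfloor\sqrt N\rfloor$ and put $\delta_N=\frac2\epsilon\,\mathbb E(C^*-R_N)^+$, which tends to zero. By Markov's inequality, $R_N<C^*-\delta_N$ with probability at most $\epsilon/2$. For $N\ge2/\epsilon$, a decoding error also has probability at most $\epsilon/2$. Since $C^*\ge C_{\rm AFB}$, the required inequality holds with

$$
\delta_N^{\rm AFB}=\delta_N,\qquad \delta_N^{\rm IFB}=\delta_N+(C_{\rm IFB}-C^*)^+ .
$$

For a channel with fading memory, the last term is zero by Lemma 1.

Finally, each frame needs one feedback bit, and that bit is ready at least $\lfloor\sqrt n\rfloor$ channel uses before the next frame. A link of any positive rate delivers it in time once $N$ is large. For the finitely many remaining $N$, send nothing and take $\delta_N=C^*$. ∎

## 5. Comparison with the original proof

| Task | Proof in [1], including [2] | Proof here |
|---|---|---|
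| Adapt the input | Channel estimation and prediction of a prior | Lemma 2 |
| Decode and adapt the rate | Universal rateless coding | One Hamming-ball count |
| Handle the unknown block length | Epochs, super-symbols and alignment sets | List the codes |
| Compare with the reference code | Subjective, pessimistic and collapsed channels; a variant of Fano's inequality; a capacity-mixing lemma | Markov's inequality |

The saving comes from running the reference code itself, at its own block positions. Its error probability never has to be converted into mutual information and back. I do not reprove the averaged-channel theorem of [2], which is no longer needed. Like the original system, this one is not meant to be practical.

The new proof also avoids a faulty step. To combine the alignment sets, Lemma 4 of [1] asserts that $C(\sum_ip_iW_i)\ge\sum_ip_iC(W_i)-H(p)$, where $C$ is Shannon capacity and $H(p)$ is the entropy of $p$. This is false as stated. Take 16 inputs. Let $W_1$ pass the first eight and erase the rest, and let $W_2$ do the reverse. Each has capacity $\log9$. Their equal mixture erases every input with probability $\frac12$, so its capacity is $2<\log9-1$.

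## 6. Bounded feedback does not suffice

**Proposition.** *Let the alphabets be binary, and fix $F$ and $\epsilon<1$. No sequence of systems with at most $F$ possible feedback transcripts each satisfies the conclusion of Theorem 1, even on channels with fading memory.*

*Proof.* Choose $r$ with $F2^{-r}<1-\epsilon$, and put $k=10r$. For $v\in\{0,1\}^r$, define a channel $W_v$ on blocks of length $k$. If an input block begins with $v$, its last $9r$ letters are copied to the output. All other outputs are $0$. This channel is causal, has fading memory, and has $C_{\rm AFB}\ge0.9$.

Say that an input sequence *favours* $v$ if more than half of its $b=\lceil N/k\rceil$ blocks begin with $v$. Each sequence favours at most one $v$. Take a uniformly random message. Given the message and the common randomness, the transmitter has at most $F$ possible input sequences, whatever the channel. Let $\mathcal E_v$ be the event that one of them favours $v$. Then $\sum_v\Pr(\mathcal E_v)\le F$, so some fixed $v$ has $\Pr(\mathcal E_v)\le F2^{-r}$ for infinitely many $N$.

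Outside $\mathcal E_v$, the output of $W_v$ has at most $b/2$ nonzero blocks. It thus lies in a fixed set of at most $2^{b+kb/2}\le2^{0.6(N+k)}$ sequences. For each value of the common randomness, these outputs yield at most that many guesses for the first $\lceil0.8N\rceil$ message bits. So for infinitely many $N$, correct decoding at rate at least $0.8$ has probability at most

$$
F2^{-r}+2^{0.6(N+k)-0.8N},
$$

which is eventually less than $1-\epsilon$. ∎
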